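# The E² law and its temperature in interacting planar tessellations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polygonal networks of very different origins show a nearly exponential distribution of E², the squared norm of the cell strain. Existing explanations either assume normal vertex displacements or treat one cell in a mean field. This work proves the law for an interacting tessellation. We consider the Gibbs ensemble of all trivalent tessellations of a torus, with neighbor exchanges allowed, for a class of energies that includes the vertex model of tissues. In the low-temperature limit, uniformly in the number of cells, the whole cell shape is Gaussian, E² is exponential, and the excess aspect ratio has a Rayleigh distribution. For the vertex model we obtain the E² temperature in closed form. It equals $2-3\sqrt3/\pi$ times the variance of cell area plus $(24\sqrt3/\pi-11)/9$ times the variance of the corner angles. The aspect ratio has a strictly lower temperature, also explicit. The limit is necessary: at a fixed low temperature the aspect ratio has at least a power-law tail, which no Gamma distribution can match.

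---

Drying mud, salt crusts, leaf veins and epithelial sheets all divide a surface into polygons. The forces at work have little in common, but the cells are distorted in much the same way. Atia *et al.* [1] found that the rescaled aspect ratio of epithelial cells is well fitted by a $k$-Gamma distribution. Li *et al.* [2] traced this to a simpler regularity, observed in 99 tessellations: E² is exponentially distributed. They identified a $\chi^2$-distribution by supposing that two combinations of vertex displacements are normal. Its mean, the "E² temperature", was computed from the measured covariance of the vertices.

The central limit theorem cannot by itself supply this normality for a polygon with six vertices. If the vertices of a honeycomb move independently by $\epsilon$ times a bounded random vector, then E²$/\epsilon^2$ stays bounded as $\epsilon\to0$. Later theory has taken other routes. Sadhukhan and Nandi [3] derived a one-parameter aspect ratio law from a single-cell mean field, dropping the area energy and leaving constants undetermined. Continuum theory takes the noise as an input [4]. Gaussian shapes had also been predicted for Poisson–Voronoi cells, but only in the limit of infinitely many sides [5]. Rigorous low-temperature results cover chains [6], lattices of fixed connectivity [7], and orientational order in the presence of defects [8]. To our knowledge, none gives the shape distribution of cells whose neighbors can change.

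Does the law hold for cells that interact, fill space and exchange neighbors? If so, what sets its temperature? We answer in two parts. The first proves the law from the energy alone, with no assumption of normality, independence or fixed topology. The second computes the temperature exactly and shows where the law must fail. The results concern low-temperature equilibrium, and no data or simulations are used.

## E², aspect ratio, and the ensemble of tessellations

Identify the plane with $\mathbb C$. For an $n$-gon with counterclockwise vertices $y_j$, put $\hat y_m=n^{-1}\sum_j y_je^{-2\pi imj/n}$. With the regular reference polygon rotated to the best fit, the strain tensor of [2] satisfies

$$|\mathbf E|^2=2\,|\hat y_{-1}/\hat y_1|^2 .$$

The aspect ratio $a_r\ge1$ is the square root of the ratio of the eigenvalues of the second area moment $\mathbf M$ about the centroid.

Consider a small displacement of a regular hexagon whose $j$-th edge has outward normal $e^{i\pi j/3}$. Let $\phi_j$ be the rotation of that edge and $\eta_j$ the outward displacement of its midpoint, in units of the side. To leading order,

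$$|\mathbf E|^2=2|b|^2,\qquad a_r-1=2|b_M|, \tag{1}$$

$$b=\frac{2}{3\sqrt3}\sum_j e^{2\pi ij/3}\eta_j,\qquad b_M=\frac45\,b-\frac{i}{15}\sum_j e^{2\pi ij/3}\phi_j . \tag{2}$$

To obtain $b$, write the displacement of the vertex $y$, $|y|=1$, as $\sum_{m=-1}^4\hat u_my^m$, so that $b=\hat u_{-1}$. Mode $m$ contributes $\cos(m\pi/6)\,\mathrm{Re}(\hat u_me^{i(m-1)\pi j/3})$ to $\eta_j$, and only $m=-1$ survives the sum in (2).

To obtain $b_M$, note that the point $e^{i\pi j/3}(\sqrt3/2+is)$, $|s|\le\frac12$, moves outward by $\eta_j-s\phi_j$. Integrating $y^2$ against this motion changes $M_{11}-M_{22}+2iM_{12}$ by $\sum_je^{2\pi ij/3}(\frac23\eta_j-\frac{i\sqrt3}{12}\phi_j)$. Division by $2\,\mathrm{Tr}\,\mathbf M=5\sqrt3/4$ gives $b_M$.

We now define the ensemble. The regular hexagon of unit area has side $\ell=(2/3\sqrt3)^{1/2}$ and perimeter $P_*=6\ell\approx3.722$. Let $N$ be a perfect square, and take the rhombic torus that carries $\sqrt N\times\sqrt N$ such hexagons. A *tessellation* is a periodic partition into simple polygons, $N$ per period, with three straight edges at each vertex. Cells may have any number of sides and need not be convex.

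The reference measure $\mu$ integrates over $2N$ unlabeled vertices with Lebesgue measure and sums over every way of joining them into a tessellation. At temperature $\theta$, the Gibbs probability is proportional to $\exp[-\sum_{\mathcal P}w(\mathcal P)/\theta]\,d\mu$. The cell energy $w$ is measurable and invariant under rigid motions.

Write $A$, $P$ and $n$ for the area, perimeter and number of sides of a cell. The sums of $A-1$ and of $n-6$ over all cells vanish, the latter by Euler's formula. We may therefore replace $w$ by

$$W=w-w_0-\lambda_1(A-1)+\lambda_2(n-6).$$

We call $w$ *admissible* if the constants can be chosen so that the following hold.

* **(A1)** $W$ vanishes at the regular hexagon of unit area, is $C^3$ nearby, and has a minimum there that is nondegenerate modulo rigid motions.
* **(A2)** Outside any neighborhood of that shape, $W\ge c(1+P^2)$ for some $c>0$.

The main example is the vertex model [9] in its solid phase,

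$$w=\tfrac K2(A-A_0)^2+\tfrac\Gamma2(P-P_0)^2,\qquad 0\le P_0<P_*,\qquad K\ge\tau:=\Gamma(P_*-P_0)>0 . \tag{3}$$

It is admissible (Methods). The range (3) extends up to the hexagonal rigidity threshold $P_0=P_*$. Admissibility is preserved if one adds a bulk-elastic term proportional to $|\mathbf E|^2$, or forbids nonconvex cells.

## E² is exponential in the low-temperature limit

Describe a hexagonal cell $\mathcal P$ by the vector $X_{\mathcal P}\in\mathbb R^{12}$ that lists the deviations of its sides from $\ell$ and of its angles from $2\pi/3$, divided by $\sqrt\theta$.

Let $Q_{\mathcal P}(u)$ be the Hessian form of $W$ for a cell of the infinite honeycomb under a vertex displacement $u$, and let $Q=\sum_{\mathcal P}Q_{\mathcal P}$. There are two vertices per unit cell, so $Q$ has a $4\times4$ Bloch matrix $\mathbf D(k)$. It is positive definite for $k\neq0$ (Methods). A linear function $\lambda$ of the shape of one cell acts on Bloch amplitudes by a row vector $\hat\lambda(k)$. We define the centered Gaussian shape $X$ by

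$$\mathrm{Var}\,\lambda(X)=\big\langle\hat\lambda\,\mathbf D^{-1}\hat\lambda^\dagger\big\rangle_k , \tag{4}$$

where $\langle\cdot\rangle_k$ is the average over the Brillouin zone.

**Theorem 1.** *For every admissible energy there are $\theta_0,c>0$ with the following property. Let $\theta\le\theta_0$, $N\ge1/\theta$ and $\theta^{1/60}\le\epsilon\le1$. Let $f:\mathbb R^{12}\to[-1,1]$ be 1-Lipschitz and invariant under cyclic relabeling. Then*

$$\mathrm{Prob}\Big(\Big|\frac1N\sum_{\text{hexagons}}f(X_{\mathcal P})-\mathbb Ef(X)\Big|>\epsilon\Big)\le3e^{-c\epsilon^2N}. \tag{5}$$

The proof is in Methods. The theorem describes the histogram of a single snapshot, which is what an image provides. It also allows $N\to\infty$ before $\theta\to0$, so it goes beyond a Laplace expansion at fixed size.

Define

$$T=2\theta\,\mathbb E|b(X)|^2,\qquad T_a=2\theta\,\mathbb E|b_M(X)|^2 .$$

**Corollary.** *Let $\theta\to0$ with any $N\ge1/\theta$. The fraction of cells with $|\mathbf E|^2>xT$, and the fraction with $(a_r-1)^2>2xT_a$, both converge in probability to $e^{-x}$, uniformly in $x\ge0$.*

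*Proof.* Taking $f=1$ shows that the fraction of hexagons tends to one. By (1) and Theorem 1, the histograms of $|\mathbf E|^2/\theta$ and $(a_r-1)^2/2\theta$ converge to the laws of $2|b(X)|^2$ and $2|b_M(X)|^2$.

Rotation by $\pi/3$ preserves $Q$, and hence the law of $X$, while multiplying $b$ and $b_M$ by $e^{2\pi i/3}$. Therefore $\mathbb Eb^2=\mathbb Eb_M^2=0$. Each is then a circular complex Gaussian, whose squared modulus is exponential. Convergence is uniform because the limiting distribution function is continuous. ∎

Normality, independence and equal variance of the two strain components, which [2] assumed and checked against data, are thus consequences of the energy. Second moments converge as well (Methods). In particular, the mean of $\min(|\mathbf E|^2,1)$ over the hexagons is $T[1+o(1)]$.

## Cell areas and corner angles fix the temperature

**Theorem 2.** *For the vertex model (3), put*

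$$\rho=\frac{\sqrt3}{\pi},\qquad \sigma_A^2=\frac{\theta}{K+\Gamma P_*^2/4},\qquad \sigma_\alpha^2=\frac{\theta}{\tau\ell}.$$

*Then*

$$T=(2-3\rho)\,\sigma_A^2+\frac{24\rho-11}{9}\,\sigma_\alpha^2\approx0.3460\,\sigma_A^2+0.2480\,\sigma_\alpha^2, \tag{6}$$

$$T_a=\frac{16}{25}(2-3\rho)\,\sigma_A^2+\frac{336\rho-130}{225}\,\sigma_\alpha^2\approx0.2214\,\sigma_A^2+0.2455\,\sigma_\alpha^2 . \tag{7}$$

*Up to factors $1+o(1)$, $\sigma_A^2$ and $\sigma_\alpha^2$ are the mean squared deviations of the areas and corner angles of the hexagons.*

*Proof.* Expanding the energy gives (Methods)

$$Q=(K+\Gamma P_*^2/4)\sum_{\text{cells}}\delta A^2+2\tau\ell\sum_{\text{edges}}\phi^2 . \tag{8}$$

A unit cell has one area, three edges and four displacement coordinates. The map from Bloch amplitudes to $(\delta A,\phi_1,\phi_2,\phi_3)$ is therefore square, and it is invertible because $\mathbf D(k)>0$.

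Consequently (4) can be evaluated as if all areas and edge rotations were *independent*, with variances $\sigma_A^2$ and $\sigma_\alpha^2/2$. A corner angle changes by the difference of two rotations and has variance $\sigma_\alpha^2$. It remains to express $b$ and $b_M$ in these variables. (Displacements with $\phi=0$ are the isogonal modes of [10].)

Label the edge classes $r=1,2,3$ by their normals, at angles $0,2\pi/3,4\pi/3$, and put $\zeta=(1,e^{4\pi i/3},e^{2\pi i/3})$. Let $k_r$ be the phase advance between neighboring cells along normal $r$, so that $k_1+k_2+k_3=0$. Put $s_r=\sin(k_r/2)$ and $\kappa_r=\cos(k_r/2)$, and refer the amplitudes $\eta_r,\phi_r$ to edge midpoints. Dot products below are bilinear, and $\zeta s$ and $\zeta\kappa$ are componentwise products. From (2),

$$\delta A=\frac{4i}{3\sqrt3}\,s\cdot\eta,\qquad b=\frac{4i}{3\sqrt3}\,(\zeta s)\cdot\eta,\qquad b_M=\frac45b-\frac{2i}{15}(\zeta\kappa)\cdot\phi .$$

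At a vertex, orient the three edge normals counterclockwise around it. They sum to zero, so the three normal displacements $\eta-\phi/2$ of the vertex also sum to zero. Adding these relations at the two ends of each edge yields

$$2i\,s\times\eta=\mathbf G\phi,\qquad \mathbf G=\begin{pmatrix}1&\kappa_3&\kappa_2\\ \kappa_3&1&\kappa_1\\ \kappa_2&\kappa_1&1\end{pmatrix}.$$

Put $S=s\cdot s$ and $g=(\zeta_1s_2s_3,\zeta_2s_3s_1,\zeta_3s_1s_2)$, so that $s\times(\zeta s)=i\sqrt3\,g$. Lagrange's identity for $[s\times(\zeta s)]\cdot[s\times\eta]$ gives

$$b=\frac{\sum_r\zeta_rs_r^2}{S}\,\delta A+\frac{2i}{3S}\,(\mathbf Gg)\cdot\phi . \tag{9}$$

The $\phi$-coefficient of $b_M$ is then $\frac{2i}{15}(4\mathbf Gg/S-\zeta\kappa)$. The zone averages needed are (Methods)

$$\Big\langle\frac{|\sum_r\zeta_rs_r^2|^2}{S^2}\Big\rangle_k=1-\frac{3\rho}2,\qquad \Big\langle\frac{|\mathbf Gg|^2}{S^2}\Big\rangle_k=6\rho-\frac{11}4,$$

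$$\Big\langle\Big|\frac{4\mathbf Gg}{S}-\zeta\kappa\Big|^2\Big\rangle_k=84\rho-\frac{65}2 . \tag{10}$$

Substitution gives (6) and (7). The last assertion follows from the convergence of second moments. ∎

## No Gamma tail survives at positive temperature

**Theorem 3.** *For the vertex model (3) and each sufficiently small $\theta>0$, there is $c_\theta>0$ such that the expected fraction of cells with $a_r>a$ is at least $c_\theta a^{-4}$, for all $a\ge1$ and $N\ge1/\theta$.*

*Proof.* Fix a small $\delta_0$, and call a cell *calm* if it and all its neighbors have $W\le\delta_0^2$. By (16) below, a cell with $W>\delta_0^2$ has $n\le CW$, with $C$ depending on $\delta_0$. The energy bound (13) then shows that the expected fraction of calm cells is at least $1/4$.

Take a calm cell, and choose axes in which two opposite vertices lie on the horizontal axis near $(\pm\ell,0)$. Keep every vertex of the tessellation fixed except the other four of this cell. Move those into the rectangles with abscissa within $\delta_0$ of $\pm\ell/2$ and ordinate in $\pm[h,2h]$. For small $h$, all seven cells remain simple polygons and the energy changes by a bounded amount. The central cell now has $a_r\ge c/h$.

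Given the fixed vertices, the old positions fill a set of bounded volume and the new ones a set of volume at least $ch^4$. Each new marked cell arises from at most six labelings. Integrating over the fixed vertices, the expected fraction of cells with $a_r\ge c/h$ is at least $ch^4e^{-C/\theta}$. ∎

The laws proposed in [1], [2] and [3] all decay exponentially in $a_r$. None of them can therefore be exact for this model at a small positive temperature.

## Physical implications

Equation (6) contains no fitted coefficient. It relates three quantities that can be read from one image: the mean E², the variance of the normalized area, and the variance of the corner angles. It therefore offers a test of the equilibrium vertex model in a well-ordered tissue, without knowledge of $K$, $\Gamma$, $P_0$ or $\theta$.

The E² temperature is proportional to $\theta$, but the factor depends on the material. Two tessellations at the same thermodynamic temperature will generally have different values of $T$, and (6) supplies the calibration.

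The relation between $a_r$ and E² used in [2] is affine, and would give $T_a=T$. In fact $0.64<T_a/T<0.991$, because non-affine motion enters $b_M$ at first order. The discrepancy is only about one percent near the rigidity threshold, where $\sigma_\alpha^2$ dominates.

The limiting density of $x=(a_r-1)/\langle a_r-1\rangle$ is $\frac\pi2xe^{-\pi x^2/4}$ for every admissible energy. The mean-field law of [3], proportional to $(a_r+1/a_r)^{3/2}(1-a_r^{-2})e^{-\alpha(a_r+1/a_r)}$, has the same limit as $\alpha\to\infty$. Equation (7) determines its free parameter in this limit as $\alpha=1/(2T_a)$. Near the threshold this is about $1.26\,\Gamma(P_*-P_0)/\theta$, which is independent of $K$ and linear in $\Gamma/\theta$ and $P_0$. These are the trends reported in [3].

We have not optimized the exponent $1/60$ or evaluated $\theta_0$. The theorems also do not explain why the exponential fits strongly disordered or athermal networks so well, and that question remains open.

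To summarize: *i*) the E² law holds in the low-temperature limit of interacting tessellations of arbitrary size and free topology; *ii*) for the vertex model, its temperature and that of the aspect ratio are known exactly; *iii*) in that model the far tail at small positive temperature is heavier than any Gamma law.

## Methods

Constants $c,C>0$ depend only on the energy, and $\theta$ is small. We use three published facts.

* A closed $n$-gon with signed area $A$ satisfies $P^2\ge4n\tan(\pi/n)A$. For $A>0$, equality holds only for the regular polygon [11].
* There are at most $C^e$ rooted maps on the torus with $e$ edges [12].
* If $F$ is a $\Lambda$-Lipschitz function of a standard Gaussian vector, then $\mathbb Ee^{t(F-\mathbb EF)}\le e^{t^2\Lambda^2/2}$ [13].

The plan for Theorem 1 is to cover most of a typical tessellation by nearly regular patches, integrate over their interiors, and bound the rest crudely. Set

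$$L=\lfloor\theta^{-1/26}\rfloor,\qquad \delta=\sqrt\theta\,L^3,\qquad \gamma=L^{-1}\log(1/\theta).$$

Write $Z=\int e^{-\sum W/\theta}d\mu$ and $\bar f=\mathbb Ef(X)$. Put $f(X_{\mathcal P})=0$ for cells that are not hexagons.

### Harmonic estimates

Let $\mathcal L_{\mathcal P}u$ be the first-order change in the sides and angles of $\mathcal P$. By (A1), $Q_{\mathcal P}(u)$ is comparable to $|\mathcal L_{\mathcal P}u|^2$. It thus controls every mode $\hat u_m$ except translation and the rotational part of $\hat u_1$.

The signed area of the hexagon whose vertices are the displacements is proportional to $|\hat u_1|^2+|\hat u_2|^2-|\hat u_4|^2-|\hat u_{-1}|^2$. These areas sum to zero over the cells, since each edge occurs twice with opposite orientations. Hence $\sum|\hat u_1|^2\le CQ(u)$, and we obtain Korn's inequality for finitely supported $u$:

$$Q(u)\ge c\sum_{\text{edges}}|\nabla u|^2 .$$

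Here $\nabla u$ is the difference along an edge. Passing to symbols gives $\mathbf D(k)>0$ for $k\ne0$.

Write the Hessian of one cell as $Q_{\mathcal P}=\sum_i\lambda_i^2$. Then $\mathbf D=\sum_i\hat\lambda_i^\dagger\hat\lambda_i$, so $\sum_i\hat\lambda_i\mathbf D^{-1}\hat\lambda_i^\dagger=4$. Thus (4) is finite and $\mathbb EQ_{\mathcal P}(X)=4$.

Let $\mathcal D$ be a rhombus of $L\times L$ honeycomb cells. Its set $I$ of interior vertices has $2L^2-CL\le|I|\le2L^2$. For $v$ supported on $I$, put

$$z=\int e^{-Q(v)/2\theta}dv .$$

The Korn and Poincaré inequalities give $cL^{-2}|v|^2\le Q(v)\le C|v|^2$. Hence $|\log z|\le CL^2\log(1/\theta)$, and $z$ is proportional to $\theta^{|I|}$ at fixed $L$.

Give $v$ the corresponding Gaussian law. Let $\mathsf C_{\mathcal P}$ and $\mathsf C$ be the covariances of $\mathcal L_{\mathcal P}v/\sqrt\theta$ and $X$. Then

$$\theta^{-1}\mathrm{Var}\,\lambda(v)=\sup_v\frac{\lambda(v)^2}{Q(v)}\le\mathrm{Var}\,\lambda(X),$$

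by Parseval's identity and Cauchy–Schwarz. So $\mathsf C_{\mathcal P}\le\mathsf C$. Equipartition gives

$$\sum_{\mathcal P\in\mathcal D}\mathrm{Tr}\big[Q_{\mathcal P}(\mathsf C-\mathsf C_{\mathcal P})\big]=4L^2-2|I|\le CL,$$

and therefore $\sum_{\mathcal P}\mathrm{Tr}(\mathsf C-\mathsf C_{\mathcal P})\le CL$.

We can realize $X$ as $\mathcal L_{\mathcal P}v/\sqrt\theta$ plus an independent Gaussian of covariance $\mathsf C-\mathsf C_{\mathcal P}$. By Cauchy–Schwarz, the function

$$F(v)=\sum_{\mathcal P\in\mathcal D}\big[f(\mathcal L_{\mathcal P}v/\sqrt\theta)-\bar f\big]$$

has $|\mathbb EF|\le CL^{3/2}$. It is also $CL$-Lipschitz for the norm $(Q/\theta)^{1/2}$. Gaussian concentration now yields

$$\mathbb Ee^{tF(v)}\le e^{CL^2(t^2+1/L)} . \tag{11}$$

### Counting networks

Define $\nu_V$ like $\mu$, but for networks on the torus with $V$ vertices of degree two or three and with faces that are discs. We claim that

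$$\int e^{-\text{total edge length}}\,d\nu_V\le NC^V . \tag{12}$$

Root the network at an oriented edge. There are at most $C^V$ rooted maps, and each comes with a canonical labeling. Choose a spanning tree. The position of the root contributes $N$, and each tree edge contributes $\int e^{-|x|}dx=2\pi$. Each remaining edge vector is then fixed up to a period of the torus, and summing $e^{-\text{length}}$ over the periods contributes at most $C$. This proves (12).

Admissibility gives $W/2\theta\ge P-C$, so $\int e^{-\sum W/2\theta}d\mu\le C^N$. Confining each vertex to within $\sqrt\theta$ of its honeycomb position gives $Z\ge(c\theta)^{2N}$. For a sufficiently large $C_1$, it follows that

$$\mathcal A=\Big\{\sum W\le C_1N\theta\log(1/\theta)\Big\}\quad\text{has probability at least }1-e^{-N}. \tag{13}$$

### Lower bound on the partition function

Place $\lfloor\sqrt N/L\rfloor^2$ disjoint copies of $\mathcal D$ in the honeycomb. At most $CN/L$ vertices are interior to none of them. Displace these by $u_0$, of size at most $\sqrt\theta$ each, so that $Q(u_0)\le C\theta N/L$.

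Displace the interior vertices by $v$, with $|\nabla v|\le\delta$. By Korn's inequality, each edge difference has Gaussian variance at most $C\theta$. By Chebyshev's inequality, the restriction has probability at least $1/2$ in each copy.

No vertex moves farther than $CL\delta\ll1$, so we obtain distinct, valid tessellations. The cubic Taylor remainder in $\sum W/\theta$ is at most $CN\delta^3/\theta\le CN/L$. The cross term between $u_0$ and $v$ can be dropped from a lower bound, by the symmetry $v\to-v$ and $\cosh\ge1$. Using the bound on $|\log z|$, we find

$$Z\ge z^{N/L^2}e^{-CN\gamma}. \tag{14}$$

### Covering a typical tessellation by patches

Call a cell *good* if $W\le\delta^2$. By (A1) and (A2), a good cell is a hexagon within $C\delta$ of a regular one, and every other cell has $W\ge c\delta^2(1+P^2)$. A *patch* is a set of good cells with the combinatorial structure of $\mathcal D$.

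Divide the torus into rhombic boxes of $L^2\times L^2$ lattice spacings. This leaves a fraction at most $C/L$ uncovered. A cell meets at most $C(1+P^2)$ boxes. On $\mathcal A$, at most $CN\log(1/\theta)/L^6$ boxes therefore meet a cell that is not good, and their total area is at most $CN/L$.

In each other box, fit a honeycomb to the cell at the center and continue from neighbor to neighbor. Crossing an edge adds $O(\delta)$ to the error in direction. After $O(L^2)$ steps, the error in position is $O(\delta L^4)=o(1)$.

Thus, away from a margin of bounded width, every hexagon of the fitted honeycomb is within $o(1)$ of a cell. That cell is unique, because cells do not overlap. The correspondence is therefore independent of the path, one-to-one, and preserves adjacency. Patches can then fill all but a fraction $C/L$ of the box.

Every tessellation in $\mathcal A$ hence contains $J$ disjoint patches, with

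$$(1-C/L)N\le JL^2\le N .$$

### Upper bound and proof of Theorem 1

Fix $|t|\le1$. We first integrate

$$\exp\sum_{\mathcal P}\big[t(f(X_{\mathcal P})-\bar f)-W/\theta\big]$$

over the interior vertices of one patch, with its boundary fixed. Use a marked boundary edge to align the patch with $\mathcal D$, and let $u$ be the remaining displacement. Goodness gives $|\nabla u|\le CL\delta$. Since $(L\delta)^3/\theta\le1/L$ and $(L\delta)^2/\sqrt\theta\le1/L$,

$$\frac W\theta=\frac{Q_{\mathcal P}(u)}{2\theta}+O(1/L),\qquad X_{\mathcal P}=\frac{\mathcal L_{\mathcal P}u}{\sqrt\theta}+O(1/L).$$

Write $u=\bar u+v$, where $\bar u$ minimizes $\sum_{\mathcal P\in\mathcal D}Q_{\mathcal P}$ for the given boundary values and $v$ is supported on $I$. The quadratic energy splits as $\sum Q_{\mathcal P}(\bar u)+Q(v)$. Removing $\bar u$ from the argument of $f$ changes $tf$ by at most

$$C|t|\sqrt{Q_{\mathcal P}(\bar u)/\theta}\le\frac{Q_{\mathcal P}(\bar u)}{2\theta}+Ct^2 .$$

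The energy of the boundary-induced strain thus absorbs its effect on the histogram. Extending the integral to all $v$ and using (11), we bound it by $z\,e^{CL^2(t^2+1/L)}$, whatever the boundary.

Next bound the indicator of $\mathcal A$ by the number of families of $J$ disjoint patches, with $J$ in the range above. Erase the interiors of the patches. What remains is a network with $V=2N-J|I|\le CN/L$ vertices, of the type counted in (12).

The tessellation and the family are recovered from this network, one marked oriented edge per patch, and the positions of the erased vertices. There are at most $2^{3V}$ markings. Edges on patch boundaries have bounded length. The at most $CN/L$ cells outside the patches satisfy $W/\theta\ge P-C$ and $|t(f-\bar f)|\le2$.

By (12), the integral over the remaining network and its markings is therefore at most $Ne^{CN/L}$. Summing over $J$, and using $N\ge1/\theta$ and the bound on $|\log z|$, gives

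$$\int_{\mathcal A}e^{t\sum(f-\bar f)-\sum W/\theta}\,d\mu\le z^{N/L^2}e^{CN(t^2+\gamma)} . \tag{15}$$

Divide by (14) and apply Markov's inequality with $t=\pm\epsilon/(2C)$. Since $\gamma\ll\theta^{1/30}\le\epsilon^2$, the deviation in (5) has probability at most $2e^{-c\epsilon^2N}$ on $\mathcal A$. Adding the probability of the complement from (13) proves Theorem 1. ∎

### Second moments

The estimates (13) and (15) also hold at $\theta'=\theta/(1-h)$, $0<h\le\frac12$, with the same $L$. Jensen's inequality, (14), and (15) at $t=0$ give

$$\frac h\theta\Big\langle\sum W\Big\rangle\le\log\frac{Z(\theta')}{Z(\theta)}\le-2N\log(1-h)+CN\gamma .$$

With $h=\sqrt\gamma$, the mean of $W/\theta$ for a uniformly chosen cell is at most $2+C\sqrt\gamma$.

By Theorem 1, this nonnegative variable converges in law to $Q_{\mathcal P}(X)/2$, whose mean is $2$. It is therefore uniformly integrable, and so is anything bounded by $CW/\theta$. On hexagons this includes $\min(|\mathbf E|^2,1)/\theta$ and the squared angle deviations over $\theta$. For the vertex model it also includes $(A-1)^2/\theta$. The means of all these quantities converge.

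### Admissibility of the vertex model

We use the device of bounding the isoperimetric ratio by a linear function of $n$, familiar from honeycomb theorems [14]. Take

$$W=\tfrac K2(A-1)^2+\tau(P-P_*)+\tfrac\Gamma2(P-P_*)^2-\tfrac{\tau P_*}2(A-1)+0.07\,\tau(n-6),$$

which rearranges to

$$W=\tfrac K2(A-1)^2+\frac{\Gamma P_0}{2P_*}(P-P_*)^2+\frac{\tau}{2P_*}(P^2-P_*^2A)+0.07\,\tau(n-6). \tag{16}$$

In particular, $W\ge c(P^2+n)-C$.

Put $d_n=[4n\tan(\pi/n)-P_*^2]/(2P_*)$. Apply the isoperimetric inequality, use $K\ge\tau$, and minimize over $A$. This gives

$$W/\tau\ge d_n-\tfrac12d_n^2+0.07(n-6).$$

For $n=3,4,5,7,8$, the values of $d_n$ are $0.9306,\ 0.2879,\ 0.0906,\ -0.0500,\ -0.0808$ to four decimals. For $n\ge9$ we have $-0.174<d_n<0$. Hence $W>0.01\tau$ whenever $n\neq6$.

For $n=6$, expression (16) is continuous on all closed hexagons and vanishes only at the regular one of unit area. Compactness then gives (A2).

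For (A1), normalize a hexagon by a similarity so that $\hat y_0=0$ and $\hat y_1=1$. To second order, its squared perimeter and area, relative to the regular values, are

$$1+\tfrac16\sum\phi_j^2\qquad\text{and}\qquad 1+|\hat y_2|^2-|\hat y_4|^2-|\hat y_5|^2 .$$

Parseval's identity gives $\frac16\sum\phi_j^2\ge\frac32|\hat y_2|^2+\frac12|\hat y_5+2\overline{\hat y_3}|^2$. The difference of the two expressions is thus positive definite in $\hat y_2,\dots,\hat y_5$. The first term of (16) controls dilation, which proves (A1).

Finally, $\delta P=P_*\delta A/2$ at first order. The second-order change of an edge length is $\ell\phi^2/2$, and the second-order changes of area sum to zero. Each edge belongs to two cells, so the first expression for $W$ gives (8).

### Brillouin-zone averages

Put $\Pi=(s_1s_2s_3)^2$. The addition formulas and $k_1+k_2+k_3=0$ give

$$\sum_r\kappa_rs_r=-2s_1s_2s_3,\qquad \kappa_1s_2s_3+\kappa_2s_3s_1+\kappa_3s_1s_2=-\frac S2,\qquad |g|^2=\frac{S^2}4+\Pi .$$

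Multiplying out, we find

$$\Big|\sum_r\zeta_rs_r^2\Big|^2=\frac{S^2}4-3\Pi,\qquad g^\dagger\mathbf Gg=|g|^2+2\Pi,\qquad (\zeta\kappa)^\dagger\mathbf Gg=-|g|^2 .$$

The matrix $\mathbf G$ annihilates $s$ and has trace $3$, and its principal $2\times2$ minors sum to $S$. Since $g\cdot s=0$, it follows that

$$|\mathbf Gg|^2=3(|g|^2+2\Pi)-S|g|^2 .$$

Also $\langle S\rangle_k=\langle|\kappa|^2\rangle_k=3/2$. Only two integrals remain.

Set $k_1=2x$, $k_{2,3}=-x\pm y$ and $\sigma=\sin^2x$. Then

$$S=1+\sigma-\cos x\cos y,\qquad \Pi=\tfrac14\tan^2x\,(2\sigma-S)^2 .$$

The $y$-averages of $S^{-1}$ and $S^{-2}$ are $[\sigma(3+\sigma)]^{-1/2}$ and $(1+\sigma)[\sigma(3+\sigma)]^{-3/2}$. Hence

$$\Big\langle\frac\Pi{S^2}\Big\rangle_k=\frac1{2\pi}\int_0^{\pi/2}\tan^2x\Big[1-\frac{8\sin x}{(3+\sigma)^{3/2}}\Big]dx=\frac\rho2-\frac14,$$

$$\Big\langle\frac\Pi S\Big\rangle_k=\frac1{2\pi}\int_0^{\pi/2}\tan^2x\Big[1-3\sigma+\frac{4\sin^3x}{(3+\sigma)^{1/2}}\Big]dx=\frac78-\frac{3\rho}2 .$$

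With $\cos x=2\sin\chi$, the respective primitives are

$$\tan x-x-\tfrac12\cot\chi-\tfrac32\tan\chi,\qquad \tfrac72x-2\tan x-\tfrac34\sin2x+\cot\chi+4\sin2\chi .$$

It follows that $\langle|g|^2/S\rangle_k=\frac54-\frac{3\rho}2$. The three averages in (10) are, in order,

$$\tfrac14-3\big(\tfrac\rho2-\tfrac14\big),\qquad \tfrac34+9\big(\tfrac\rho2-\tfrac14\big)-\big(\tfrac54-\tfrac{3\rho}2\big),\qquad 16\big(6\rho-\tfrac{11}4\big)+8\big(\tfrac54-\tfrac{3\rho}2\big)+\tfrac32,$$

which are the stated values.
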